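\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unique continuation and controllability at discrete times\\ for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all sets of instants $E\subset(0,T)$ for which the trace at the degenerate endpoint, known on $E$ only, determines a solution of $v_t-(av_x)_x=cv$. They are the sets with $\sum_{t\in E}t=\infty$. For sequences $t_k\sim d/k$ with separated reciprocals, we prove that observability holds if $d>\ell^2/2\pi$ and fails if $d<\ell^2/2\pi$, where $\ell=\int_0^1a^{-1/2}$. The results cover every measurable $a(x)>0$ with $1/a\in L^1$, the powers $x^\alpha$ with $0\le\alpha<2$, and every real bounded potential $c(x,t)$. They yield the corresponding criteria for approximate and null controllability by boundary impulses.

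\medskip\noindent
\textbf{Keywords:} degenerate parabolic equations; unique continuation; impulse control; M\"untz condition; total positivity

\noindent\textbf{AMS Subject Classification:} 35K65; 93B05; 93B07; 30B50
\end{abstract}

\section{Introduction}

Parabolic equations whose diffusion coefficient vanishes at one end of the space interval occur in boundary layer theory and in population genetics. We study their observation and control at that end. For $0\le\alpha<1$, Cannarsa, Tort and Yamamoto \cite{CTY} proved by a Carleman estimate that a solution of
\[
v_t+(x^\alpha v_x)_x=0\quad\text{in }Q=(0,1)\times(0,T),\qquad v(0,t)=v(1,t)=0,
\]
is zero if $(x^\alpha v_x)(0,t)=0$ for almost every $t\in(0,T)$. They deduced approximate controllability by a Dirichlet control at $x=0$.

Null controllability of this system was later proved by Gueye \cite{Gu}, and its cost was estimated in \cite{CMV}. Martin, Rosier and Rouchon \cite{MRR} treated a large class of measurable coefficients independent of time. Related problems with inverse square potentials in higher dimensions are solved in \cite{ESV,SV}. For the heat equation with a bounded potential $c(x,t)$, observability from interior sets of positive measure was recently obtained in \cite{WZ,Zhu}. In all these results, the times of observation form a set of positive measure. Sufficient conditions for recovering a temperature from discrete samples are given in \cite{DZ,GM}, for autonomous equations. The impulse controls of \cite{PWX,ZEO} act at discrete times, but each impulse is a function on an open subset of the domain.

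Here each instant carries one real number, and we ask how many instants are needed. Consider
\begin{equation}\label{control}
\left\{\begin{array}{ll}
u_t-(a(x)u_x)_x=c(x,t)u&\quad (x,t)\in Q\\
u(0,t)=g(t),\quad u(1,t)=0&\quad t\in(0,T)\\
u(x,0)=u_0(x)&\quad x\in(0,1),
\end{array}\right.
\end{equation}
where $a>0$, $1/a\in L^1(0,1)$, and $c\in L^\infty(Q)$ is real. No other regularity is assumed. Let $E$ be any subset of $(0,T)$. We show that the adjoint equation has the unique continuation property from the instants $T-t$, $t\in E$, \emph{if and only if}
\begin{equation}\label{muntz}
\sum_{t\in E}t=\infty
\end{equation}
(Theorem~\ref{uc}). The theorem of \cite{CTY} is the case $a=x^\alpha$, $c=0$, $E=(0,T)$. Next, let $E=\{t_k\}$, where $kt_k\to d$ and the numbers $1/t_k$ are separated. We show that observability holds above, and fails below, the value
\begin{equation}\label{critical}
d=\frac{\ell^2}{2\pi},\qquad \ell=\int_0^1\frac{dx}{\sqrt{a(x)}}
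\end{equation}
(Theorem~\ref{obs}). By duality, \eqref{muntz} and \eqref{critical} govern the approximate and null controllability of \eqref{control} by impulses. The same statements hold for a control on the flux, and then include $a=x^\alpha$ for all $\alpha\in[0,2)$.

For $c=0$, the sufficiency of \eqref{muntz} is the classical Blaschke product argument for M\"untz's theorem. To our knowledge, its necessity, its validity for time-dependent potentials, and the threshold \eqref{critical} are new. With such potentials the trace need not be analytic in time. We replace analyticity, and Carleman estimates, by a comparison of determinants based on the total positivity of one-dimensional diffusions \cite{Ka,KM}. Zhu \cite[Lemma~3.1]{Zhu} used a comparison of this kind for $a=1$ and evaluations at a common time. For traces at different times $t_1,\dots,t_n$, we find that the potential costs only a factor $\exp(\|c\|_\infty\sum t_k)$, which matches the series in \eqref{muntz}. Our treatment of exponential sums draws on the methods of Levinson \cite{Le} and Schwartz \cite{Sch}.

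Section~\ref{s2} contains the determinant estimate. Unique continuation is studied in section~\ref{s3} and observability in section~\ref{s4}. Section~\ref{s5} gives the consequences for \eqref{control}.

\section{A determinant estimate with time-dependent potentials}\label{s2}

We first fix the setting. The norm of $L^2=L^2(0,1)$ is denoted by $\|\cdot\|$. Let $a:(0,1)\to(0,\infty)$ be measurable. We treat two cases together.
\begin{itemize}
\item[(D)] $1/a\in L^1$ and the condition at $0$ is $w(0)=0$. We set $\gamma=0$ and $h(x)=\int_0^x1/a$.
\item[(N)] $x^\gamma/a\in L^1$ for some $\gamma\in[0,1)$ and the condition at $0$ is $(aw')(0)=0$. We set $h=1$.
\end{itemize}
In both cases $0<\ell<\infty$, by the Cauchy--Schwarz inequality. Let $Aw=-(aw')'$. Its domain consists of the $w\in L^2$ such that $w$ and $aw'$ are locally absolutely continuous on $(0,1]$, $Aw\in L^2$, $w(1)=0$, and the condition at $0$ holds. The inverse of $A$ has the kernel
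\begin{equation}\label{green}
h(\min(x,y))\,\tilde h(\max(x,y)),\qquad \tilde h(x)=\frac1{h(1)}\int_x^1\frac1a\le Cx^{-\gamma}.
\end{equation}
Thus $A$ is self-adjoint and positive, with compact inverse. Its eigenvalues are $0<\lambda_1<\lambda_2<\cdots$. Whenever the limit exists, we set
\[
\Gamma w=\lim_{x\to0}w(x)/h(x).
\]
In case (D), $\Gamma w=(aw')(0)$ for $w\in D(A)$. In case (N), $\Gamma w=w(0)$.

\begin{example}
The coefficient $x^\alpha$ falls under (D) for $0\le\alpha<1$ and under (N) for $0\le\alpha<2$. Here $\ell=2/(2-\alpha)$, and the threshold \eqref{critical} is $2/(\pi(2-\alpha)^2)$.
\end{example}

\begin{lemma}\label{spec}
\emph{(i)} There is an integer $p\ge1$ such that, for all $w\in L^2$, $\Gamma A^{-p}w$ exists and $|A^{-p}w|\le C\|w\|h$.

\emph{(ii)} The equation $-(a\psi')'=z\psi$ has a solution $\psi(x,z)$, entire in $z$, which satisfies the condition at $0$, $\Gamma\psi=1$, and $|\psi(x,z)|\le h(x)e^{C_0\sqrt{|z|}}$. Moreover,
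\[
F(z):=\frac{\psi(1,z)}{h(1)}=\prod_n\Big(1-\frac z{\lambda_n}\Big),\qquad \sqrt{\lambda_n}\sim\frac{\pi n}\ell .
\]

\emph{(iii)} With $\psi_n=\psi(\cdot,\lambda_n)$ and $\mu_n=\|\psi_n\|^{-2}$,
\begin{equation}\label{weights}
\sum_n\frac{\mu_n}{\lambda_n^{2p}}<\infty,\qquad \sum_n\frac1{\mu_n\lambda_n^2F'(\lambda_n)^2}=\|h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The kernel \eqref{green} is at most $Cx^{-\beta}y^{\beta-\gamma}$ for $0\le\beta\le\gamma$. So $A^{-1}$ maps $L^2$ into $x^{-\gamma/2}L^\infty$. For $0\le\beta\le\gamma/2$, it maps $x^{-\beta}L^\infty$ into $x^{-\beta'}L^\infty$, where $\beta'=\max(0,\beta-\frac{1-\gamma}2)$. Hence a power of $A^{-1}$ maps $L^2$ into $L^\infty$. The kernel divided by $h(x)$ is at most $\tilde h(y)\in L^1$, with equality for $x<y$. One more application of $A^{-1}$ and dominated convergence give (i).

Let $Iw(x)=\int_0^xa(y)^{-1}(\int_0^yw)\,dy$ and $\nu(x)=\int_0^x(y^\gamma/a+y^{-\gamma})\,dy$. By induction, $0\le I^jh\le h\nu^{2j}/(2j)!$. Hence $\psi=\sum(-z)^jI^jh$ is the required solution, and $|\psi|\le he^{\nu\sqrt{|z|}}$. The zeros of $F$ are the $\lambda_n$, and Green's formula gives
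\[
(z-\lambda_n)\int_0^1\psi(x,z)\psi_n(x)\,dx=h(1)F(z)\,(a\psi_n')(1).
\]
Letting $z\to\lambda_n$ shows that the zeros are simple, and Hadamard's theorem gives the product. Comparing with $z=0$ gives $\mu_n\langle h,\psi_n\rangle=-1/(\lambda_nF'(\lambda_n))$. Parseval's identity, for the functional $\Gamma A^{-p}$ and for $h$, now yields \eqref{weights}.

On an interval where $1/a$ is integrable, the number of eigenvalues below $\lambda$ is asymptotic to $\pi^{-1}\sqrt\lambda\int a^{-1/2}$, see \cite{AM}. In case (N), insert a Dirichlet condition at $x=\delta$. This changes the counting function by a bounded amount. By Jensen's formula for $\psi(\delta,\cdot)$, the interval $(0,\delta)$ contributes at most $\nu(\delta)\sqrt{e\lambda}$. Let $\delta\to0$ to conclude.
\end{proof}

We shall use three classical facts.

\smallskip\noindent\emph{Canonical products} (\cite[Ch.~8]{Bo}, \cite{Le}). Let $0<r_1<r_2<\cdots$, $k/r_k\to d\in(0,\infty)$, and $\Pi(\zeta)=\prod(1-\zeta^2/r_k^2)$. For every $\eps>0$,
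\begin{equation}\label{prod}
C_\eps^{-1}e^{\pi d|\Im\zeta|-\eps|\zeta|}\le|\Pi(\zeta)|\le C_\eps e^{\pi d|\Im\zeta|+\eps|\zeta|}.
\end{equation}
The upper bound holds everywhere and the lower bound for $|\Im\zeta|\ge|\zeta|/4$. If $\inf(r_{k+1}-r_k)>0$, the lower bound holds outside discs of any fixed radius about the zeros, and $1/|\Pi'(r_k)|\le C_\eps e^{\eps r_k}$. For $\Pi(\zeta)=F(\zeta^2)$ we have $\pi d=\ell$.

\smallskip\noindent\emph{Descartes' rule} (\cite[Ch.~3]{BE}). A nontrivial real combination of $n+1$ distinct real exponentials has at most $n$ real zeros, counted with multiplicity. If it has $n$, its coefficients are nonzero and alternate in sign. Any $n$ distinct real points are the zeros of such a combination, unique up to a factor.

\smallskip\noindent\emph{Finite-dimensional duality.} Let $l$ and $l_t$, $t\in K$, be linear forms on $\mathbb R^n$ with $|l|\le\sup_t|l_t|$ pointwise. Then
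\begin{equation}\label{dual}
l=\sum g_tl_t,\quad\text{with at most $n$ nonzero terms and }\sum|g_t|\le2 .
\end{equation}
Indeed, by the bipolar theorem $l/2$ lies in the absolutely convex hull of the $l_t$. Linear dependences can then be eliminated without increasing $\sum|g_t|$.

\smallskip
Until section~\ref{s5} we reverse time in the adjoint equation, and so consider
\begin{equation}\label{eq}
v_t+Av=c(x,t)v,\qquad v(0)\in L^2,\qquad |c|\le M .
\end{equation}
The real potential $c$ is extended by zero for $t>T$, and $U_c(t,s)$ denotes the evolution operator. We call $f(t)=\Gamma v(t)$ the \emph{output} of $v$. Let $\mathcal E_n=\operatorname{span}(\psi_1,\dots,\psi_n)$ and $\mathcal E=\bigcup\mathcal E_n$. For $c=0$ and $v(0)\in\mathcal E$, the output is a finite sum $\sum b_ne^{-\lambda_nt}$, which we call an \emph{exponential sum}.

On $\Delta_n=\{1>x_1>\dots>x_n>0\}$ put $w_1\wedge\dots\wedge w_n=\det(w_i(x_j))$. These functions span a dense subspace of $L^2(\Delta_n)$, and the scalar product of two of them is $\det\langle w_i,w_j'\rangle$. A bounded operator $S$ on $L^2$ induces the bounded operator $S^{[n]}:w_1\wedge\dots\wedge w_n\mapsto Sw_1\wedge\dots\wedge Sw_n$. Inequalities between operators refer to their action on nonnegative functions.

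\begin{lemma}\label{pos}
We have $(A^{-1})^{[n]}\ge0$ and, for $t>s$,
\begin{equation}\label{equal}
0\le e^{-nM(t-s)}U_0(t,s)^{[n]}\le U_c(t,s)^{[n]}\le e^{nM(t-s)}U_0(t,s)^{[n]} .
\end{equation}
The function $\psi_1\wedge\dots\wedge\psi_n$ has constant sign. The output of any solution exists and is continuous for $t>0$, and
\begin{equation}\label{trace}
|f(t)|\le Ce^{M(t-s)}(t-s)^{-p}\|v(s)\|,\qquad |f(t)|\le Ce^{Mt}\|A^pv(0)\|\quad\text{if }v(0)\in D(A^p).
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge0$, the kernel of $(A+r)^{-1}$ is $\psi(\min(x,y))\tilde\psi(\max(x,y))$, where $\psi=\psi(\cdot,-r)$ and $\tilde\psi(x)=\psi(x)\int_x^1(a\psi^2)^{-1}$. Both functions are positive and $\psi/\tilde\psi$ is increasing. All ordered minors of such a kernel are nonnegative \cite[Ch.~3]{Ka}, so $((A+r)^{-1})^{[n]}\ge0$. Since $(1+tA/N)^{-N}\to e^{-tA}$ strongly, $(e^{-tA})^{[n]}\ge0$.

By Leibniz's rule, $U_c^{[n]}$ is the evolution operator obtained by perturbing this semigroup with the potential $\sum_ic(x_i,t)$. After adding $nM$, the potential takes values in $[0,2nM]$. Termwise comparison in the Dyson series gives \eqref{equal}.

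The function $\psi_1\wedge\dots\wedge\psi_n$ spans the top eigenspace of $(e^{-A})^{[n]}$. By positivity its modulus also maximizes the Rayleigh quotient, so its sign is constant.

For $n=1$, \eqref{equal} gives $|v(t)|\le e^{M(t-s)}e^{-(t-s)A}|v(s)|$. With Lemma~\ref{spec}(i), it also gives
\[
|v(t)-e^{-\eps A}v(t-\eps)|\le(e^{M\eps}-1)e^{Mt}e^{-tA}|v(0)|\le C(e^{M\eps}-1)e^{Mt}t^{-p}\|v(0)\|h .
\]
Hence $f(t)$ exists and is the locally uniform limit of the continuous functions $\Gamma e^{-\eps A}v(t-\eps)$. The bounds \eqref{trace} follow from Lemma~\ref{spec}(i), using $|v(0)|\le A^{-p}|A^pv(0)|$ for the second one.
\end{proof}

In case (D), $f$ is therefore the continuous representative of $(av_x)(0,t)$.

\subsection{Statement of the determinant estimate}

For $t>s\ge0$, define $\phi^c_{t,s}\in L^2$ by $\langle w,\phi^c_{t,s}\rangle=\Gamma U_c(t,s)w$. In particular, $\phi^0_{t,s}=\sum\mu_ne^{-\lambda_n(t-s)}\psi_n$.

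\begin{theorem}\label{det}
Let $t_1>\dots>t_n>s\ge0$, $\sigma=\sum(t_i-s)$ and $\Phi^c=\phi^c_{t_1,s}\wedge\dots\wedge\phi^c_{t_n,s}$. Then
\[
0\le e^{-M\sigma}\Phi^0\le\Phi^c\le e^{M\sigma}\Phi^0\quad\text{a.e. in }\Delta_n .
\]
The same holds if the first factor is replaced by $U_c(t_1,s)^*\chi$, where $0\le\chi\in L^2$.
\end{theorem}

Before proving this, we derive the two forms in which it will be used. Given $K\subset(s,\infty)$, a \emph{target} for $K$ at time $t_0>s$ is a functional of one of the following kinds:
\begin{itemize}
\item $\mathcal T(v)=f(t_0)$, where $t_0\notin K$;
\item $\mathcal T(v)=\langle v(t_0),\chi\rangle$, where $\chi\ge0$, $\|\chi\|\le1$ and $K\subset(s,t_0)$.
\end{itemize}
We write $\mathcal T(v)=\langle v(s),\varphi^c\rangle$.

\begin{corollary}\label{gram}
Let $K$ be finite, let $\omega_t\ge0$, and let $S$ be the identity or $A^{-p}$. Set $\sigma=t_0+\sum_{t\in K}t$ and
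\[
J_c^2=\min_g\Big\{\Big\|S\Big(\varphi^c-\sum_{t\in K}g_t\phi^c_{t,s}\Big)\Big\|^2+\sum_{t\in K}\omega_t^2g_t^2\Big\}.
\]
Then $e^{-2M\sigma}J_0\le J_c\le e^{2M\sigma}J_0$.
\end{corollary}

\begin{proof}
In $L^2\oplus\mathbb R^K$, $J_c$ is the distance from $(S\varphi^c,0)$ to the span of the vectors $(S\phi^c_{t,s},\omega_te_t)$. So $J_c^2$ is a quotient of two Gram determinants. Expand both in the diagonal entries $\omega_t^2$. Each becomes a combination of terms $\|S^{[m]}\Phi^c\|^2$, with $\Phi^c$ as in Theorem~\ref{det} and with nonnegative coefficients independent of $c$. Since $S^{[m]}\ge0$, each determinant is within a factor $e^{2M\sigma}$ of its value for $c=0$. The denominator is positive, because the $\phi^0_{t,s}$ are linearly independent.
\end{proof}

\begin{corollary}\label{transfer}
For every $B\ge1$ there is $C_B$ with the following property. Let $0<s\le1$, let $K\subset[2s,\infty)$ be bounded, let $\rho:K\to(0,e^{B/s}]$, and let $\mathcal T$ be a target with $t_0\ge2s$. Suppose that $|\mathcal T(v)|\le\sup_K\rho|f|$ whenever $c=0$ and $v(0)\in\mathcal E$. Then every solution of \eqref{eq} satisfies
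\[
|\mathcal T(v)|\le3e^{2M\sigma}\Big((C_B/s)^{1/2}\sup_K\rho|f|+e^{-B/s}\|v(s)\|\Big),
\]
where $\sigma-t_0$ is the supremum of the sums of at most $C_B/s$ distinct points of $K$.
\end{corollary}

\begin{proof}
Let $\eps=e^{-B/s}$ and $n=\lfloor C_B/s\rfloor$. By \eqref{dual}, there are $K'\subset K$ with at most $n$ points and numbers $g_t$ with $\sum|g_t|/\rho(t)\le2$ such that $r=\varphi^0-\sum_{K'}g_t\phi^0_{t,s}$ is orthogonal to $\mathcal E_n$. All the times involved are at least $2s$, so
\[
\|r\|\le Cs^{-p}e^{B/s}e^{-\lambda_ns/2}\le\eps
\]
if $C_B$ is large. Apply Corollary~\ref{gram} to $K'$, with $S$ the identity and $\omega_t=\eps/\rho(t)$. We have $J_0\le3\eps$, hence $J_c\le3e^{2M\sigma}\eps$. Pair $v(s)$ with the minimizing decomposition of $\varphi^c$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{det}}

Write $\Phi^c=\Phi^c_{n,s}$ and use induction on $n$. Let $\beta_\eps=\mathbf 1_{(0,\eps)}/\int_0^\eps h$. By the definition of $\Gamma$,
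\[
U_c(t_n,s)^*\beta_\eps\rightharpoonup\phi^c_{t_n,s}\quad\text{weakly as }\eps\to0 .
\]
The inequalities \eqref{equal} also hold for the adjoints. This settles $n=1$, in both versions.

Let $n\ge2$, and let $w_1,\dots,w_{n-1}$ be the factors of $\Phi^c_{n-1,t_n}$. The first $n-1$ factors of $\Phi^c_{n,s}$ are then $U_c(t_n,s)^*w_i$. Consider
\[
\Psi^c_\eps=(\mathbf 1_{(\eps,1)}w_1)\wedge\dots\wedge(\mathbf 1_{(\eps,1)}w_{n-1})\wedge\beta_\eps .
\]
This determinant vanishes unless exactly one coordinate lies in $(0,\eps)$. Hence, on $\Delta_n$,
\[
\Psi^c_\eps(x)=\Phi^c_{n-1,t_n}(x_1,\dots,x_{n-1})\,\mathbf 1_{\{x_{n-1}>\eps\}}\,\beta_\eps(x_n).
\]
By the induction hypothesis and \eqref{equal}, the function $(U_c(t_n,s)^*)^{[n]}\Psi^c_\eps$ is nonnegative, and it is within a factor
\[
\exp\Big(M\sum_{i<n}(t_i-t_n)+nM(t_n-s)\Big)=e^{M\sigma}
\]
of its counterpart for $c=0$. As $\eps\to0$, its first $n-1$ factors converge strongly and the last one weakly. So it converges weakly to $\Phi^c_{n,s}$, and the inequalities pass to the limit. \qed

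\section{A sharp unique continuation result}\label{s3}

A sum over an arbitrary set $E$ means the supremum of the sums over its finite subsets.

\begin{theorem}\label{uc}
Assume \emph{(D)} or \emph{(N)}, let $c\in L^\infty(Q)$ be real, and let $E\subset(0,T)$.
\begin{itemize}
\item[\rm(i)] If $\sum_{t\in E}t=\infty$, every solution of \eqref{eq} whose output vanishes on $E$ is identically zero.
\item[\rm(ii)] If $\sum_{t\in E}t<\infty$, the data $v(0)\in D(A^p)$ whose output vanishes on $E$ form a space of infinite dimension.
\end{itemize}
\end{theorem}

The solutions in (ii) belong to $L^2(0,T;D(A))\cap H^1(0,T;L^2)$, the class considered in \cite{CTY}.

\subsection{Proof of Theorem \ref{uc}(i)}

We first observe the solution on a whole interval.

\begin{lemma}\label{interval}
If $c=0$ and $v(0)\in\mathcal E$, then
\begin{equation}\label{int0}
\|v(\tau)\|\le e^{C_1/\tau}\sup_{(\tau/2,\tau)}|f|\qquad(0<\tau\le1).
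\end{equation}
There are $C,C_2,\tau_1>0$, depending only on $A$ and $M$, such that every solution of \eqref{eq} satisfies
\begin{equation}\label{intc}
\|v(\tau)\|\le Ce^{C_2/\tau}\sup_{0<t\le\tau}e^{-1/t}|f(t)|\qquad(0<\tau\le\tau_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum b_ne^{-\lambda_nt}$ and $R(z)=\sum b_n/(\lambda_n-z)$. For a large constant $B$, set $N=\lceil B/\tau\rceil$, $\beta_j=B/j^2$, and
\[
G(z)=F(z)\prod_{j>N}\frac{1-e^{-\beta_jz}}{\beta_jz}.
\]
For $z=iy$, all the factors of the product have modulus at most $1$, and those with $j^2\le B|y|/(2e)$ have modulus at most $1/e$. So $|G(iy)|\le e^{N+1-\sqrt{|y|}}$ if $B$ is large. Since $\sum_{j>N}\beta_j\le\tau$, the Paley--Wiener theorem gives $G(z)=\int_0^\tau g(t)e^{-zt}dt$ with $|g|\le Ce^N$. As $G(\lambda_n)=0$,
\[
G(z)R(z)=\int_0^\tau g(s)\int_0^se^{-z(s-t)}f(t)\,dt\,ds .
\]
On the rays $\arg z=\pm\pi/4$, $1/F$ is bounded by \eqref{prod}. On these rays we also have $|(1-e^{-z})/z|\ge e^{-\Re z/2}$, by the product formula for $\sinh$. Therefore $|R(z)|\le Ce^{N+\tau\Re z/2}\sup_{(0,\tau)}|f|$ there. By residues, $2\pi|v(x,\tau)|$ is the modulus of the integral of $e^{-z\tau}\psi(x,z)R(z)$ along the rays. Lemma~\ref{spec}(ii) now gives $\|v(\tau)\|\le e^{C/\tau}\sup_{(0,\tau)}|f|$. A translation in time yields \eqref{int0}.

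Apply Corollary~\ref{transfer} with $s=\tau/4$, $K=(\tau/2,\tau)$, $\rho=e^{C_1/\tau}$, $B=C_2=C_1+3$, and the targets $\langle v(\tau),\chi\rangle$. Here $\sigma\le1+4C_B$. Thus $Y(\tau)=e^{-C_2/\tau}\|v(\tau)\|$ satisfies
\[
Y(\tau)\le C\sup_{0<t\le\tau}e^{-1/t}|f(t)|+Ce^{-C_2/\tau}Y(\tau/4).
\]
For small $\tau$, take the supremum over $(0,\tau]$ and absorb the last term.
\end{proof}

By \eqref{int0}, an exponential sum with $|f|\le1$ on $(0,\infty)$ satisfies
\begin{equation}\label{normal}
|f(t)|\le C_se^{-\lambda_1\Re t}\quad(\Re t\ge s>0),\qquad |f(t)|\le Ce^{-\lambda_1t}\quad(t>0).
\end{equation}

We can now prove (i). Fix $t_0>0$ and a finite set $K\subset(0,t_0)$. If $c=0$ and $\|v(0)\|\le1$, then $f$ is holomorphic for $\Re t>0$ and $|f(t)|\le C(\Re t)^{-p}$. So $\zeta^{-2p}f(1/\zeta)$ is bounded by a constant $C(t_0)$ on $\Re\zeta>1/(2t_0)$. If $f$ vanishes on $K$, division by the Blaschke product of this half-plane gives $|f(t_0)|\le C(t_0)\prod_{t\in K}(1-t/t_0)$. This bounds the distance from $\phi^0_{t_0,0}$ to the span of the $\phi^0_{t,0}$, $t\in K$. By Corollary~\ref{gram}, any solution of \eqref{eq} whose output vanishes on $K$ satisfies
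\begin{equation}\label{blaschke}
|f(t_0)|\le C(t_0)e^{2Mt_0}\exp\Big(\Big(2M-\frac1{t_0}\Big)\sum_{t\in K}t\Big)\|v(0)\| .
\end{equation}

Let $f=0$ on $E$. By compactness, there is $t_*\in[0,T]$ such that the series \eqref{muntz} diverges in every neighbourhood of $t_*$. If $t_*=0$, take $s=0$. Otherwise take $s\in(0,t_*)$ with $2M(t_*-s)<1$. In both cases $\sum_{t\in E\cap(s,t_0)}(t-s)=\infty$ for every $t_0>t_*$. By \eqref{blaschke}, with initial time $s$, we get $f(t_0)=0$ for all $t_0>t_*$ close to $t_*$. Then \eqref{intc}, with initial time $t_*$, and continuity give $v(t_*)=0$. Since $A$ is self-adjoint and nonnegative and $\|v_t+Av\|\le M\|v\|$, backward uniqueness holds \cite{LM}. Hence $v\equiv0$. \qed

\subsection{Proof of Theorem \ref{uc}(ii)}

The weights $\mu_n$ may be very irregular. The next lemma is the only lower bound on them that we need.

\begin{lemma}\label{type}
Let $G$ be entire and let $G(\omega^2)$ have exponential type less than $\ell/2$. Then
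\[
|G(0)|^2\le\|h\|^2\sum\mu_n|G(\lambda_n)|^2 .
\]
\end{lemma}

\begin{proof}
Assume that the series converges, and put $b_n=G(\lambda_n)/(\lambda_nF'(\lambda_n))$. By \eqref{weights}, $(\sum|b_n|)^2$ is at most the right-hand side. The function
\[
\frac{G(z)}{zF(z)}-\frac{G(0)}z-\sum_n\frac{b_n}{z-\lambda_n}
\]
is entire of order at most $1/2$, since its product with $zF(z)$ is. By \eqref{prod}, it tends to $0$ along the imaginary axis. So it vanishes, by the Phragm\'en--Lindel\"of principle. Multiplying by $z$ and letting $z\to i\infty$ gives $G(0)=-\sum b_n$.
\end{proof}

For $P(z)=\sum g_ke^{-t_kz}$, put
\[
\mathcal N(P)^2=\sum_n\mu_n\lambda_n^{-2p}P(\lambda_n)^2=\Big\|A^{-p}\sum g_k\phi^0_{t_k,0}\Big\|^2 .
\]

\begin{lemma}\label{minimal}
There is $\sigma_0>0$ with the following property. Let $t_0>t_1>\dots>t_n>0$, with $\sum_{k=0}^nt_k\le\sigma_0$ and $t_0-t_1\ge\delta>0$. Then every real $P(z)=e^{-t_0z}-\sum_{k=1}^ng_ke^{-t_kz}$ satisfies $\mathcal N(P)\ge c_\delta$, where $c_\delta>0$ depends only on $A$ and $\delta$.
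\end{lemma}

\begin{proof}
We may assume that $P$ minimizes $\mathcal N$, so that it is orthogonal to $e^{-t_1z},\dots,e^{-t_nz}$ for this norm. The sequence $P(\lambda_j)$ changes sign at least $n$ times. Otherwise, by Descartes' rule, a combination of these exponentials would have the same signs, contradicting orthogonality. Hence $P$ has $n$ zeros $z_1<\dots<z_n$, and
\[
z_j>\lambda_j\ge(j/D)^2
\]
for a constant $D$ depending only on $A$. Set $z_0=0$.

\emph{Step 1: factorization.} The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that
\[
\det(e^{-t_iy_j})_{i,j=0}^n=C(t)\prod_{i<j}(y_j-y_i)\,H(y),\qquad H(y)=\int_{U(n+1)}e^{-\sum_jy_j(V\Theta V^*)_{jj}}\,dV,
\]
where $\Theta=\operatorname{diag}(t_i)$, $C(t)\ne0$, and $dV$ is Haar measure. Consequently
\begin{equation}\label{factor}
P(z)=P(0)\,W(z)\prod_{j=1}^n\Big(1-\frac z{z_j}\Big),\qquad W(z)=\frac{H(z,z_1,\dots,z_n)}{H(z_0,z_1,\dots,z_n)} .
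\end{equation}
The function $\log H$ is symmetric and convex on $\mathbb R^{n+1}$. Let $\kappa_i=-\partial_i\log H(z_0,\dots,z_n)$. Then $\kappa_i\ge0$ and $\sum\kappa_i=\operatorname{tr}\Theta\le\sigma_0$. The tangent plane inequality, applied to a transposition of two coordinates, shows that $\kappa_0\ge\dots\ge\kappa_n$.

Put $z_{n+1}=\infty$ and $\kappa(y)=\kappa_i$ on $[z_i,z_{i+1})$. For $z\in[z_j,z_{j+1})$, apply the tangent plane inequality to the point $(z_1,\dots,z_j,z,z_{j+1},\dots,z_n)$. This gives
\begin{equation}\label{W}
W(z)\ge\exp\Big(-\int_0^z\kappa(y)\,dy\Big)\qquad(z\ge0).
\end{equation}

\emph{Step 2: $|P(0)|\le C\mathcal N(P)$.} Fix $0<\theta\le1/(2e)$ with $24D\theta<\ell/6$. Let $B$ be a large constant, chosen below. Let $m\ge1$ be the first index with $z_m>(Bm)^2$. Set $r=Bm$ and $Z(z)=\prod_{1\le j<m}(1-z/z_j)$. Then
\[
\sum_{j\ge m}\frac1{z_j}\le\sum_{j\ge1}\min\Big(\frac1{r^2},\frac{D^2}{j^2}\Big)\le\frac{2D}r .
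\]
Let $r_k=2^kB$, $q_0=\kappa_0$, and $q_k=\kappa_{2^{k-1}}$ for $k\ge1$, where $\kappa_i=0$ for $i>n$. By monotonicity, $\sum q_kr_k\le4B\sigma_0$. Since $z_i\le(Bi)^2$ for $i<m$, we have $\kappa(y)\le\sum_kq_k\mathbf 1_{\{y<r_k^2\}}$ for $y<r^2$. Thus \eqref{factor} and \eqref{W} give, for $0\le\omega\le r/2$,
\begin{equation}\label{lower}
|P(\omega^2)|\ge|P(0)Z(\omega^2)|\exp\Big(-\frac{4D\omega^2}r-\sum_kq_k\min(\omega^2,r_k^2)\Big).
\end{equation}

With $\sinc u=(\sin u)/u$, define an entire function $G$ by
\[
G(\omega^2)=Z(\omega^2)\,\sinc\Big(\frac\omega{\theta r}\Big)^{\lceil24D\theta^2r\rceil}\prod_{k\ge0}\sinc\Big(\frac\omega{r_k}\Big)^{\lceil6q_kr_k^2\rceil+1}.
\]
Then $G(0)=1$, and the exponential type in $\omega$ is at most
\begin{equation}\label{typebound}
24D\theta+\frac{4+1/\theta}B+24B\sigma_0 .
\end{equation}
For real $u$ we have $|\sinc u|\le e^{-\min(u^2,1)/6}$, and $|\sinc u|\le e^{-u^2/6}$ if $|u|\le\pi$. Also $\prod_k|\sinc(\omega/r_k)|\le C(B)\omega^{-2p}$. Hence \eqref{lower} gives
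\[
|P(0)G(\omega^2)|\le C(B)\,\omega^{-2p}|P(\omega^2)|\qquad(0<\omega\le e\theta r).
\]
Now let $\omega=\theta ru$ with $u\ge e$, and assume $D\theta B\ge1$. Then $|Z(\omega^2)|\le\prod_{j\le m}(2D^2\omega^2/j^2)\le(4D\theta Bu)^{2m}$. So
\[
\omega^{2p}|G(\omega^2)|\le(\theta Bmu)^{2p}\big[(4D\theta Bu)^2u^{-24D\theta^2B}\big]^m ,
\]
which tends to $0$ as $B\to\infty$, uniformly for $m\ge1$ and $u\ge e$. By \eqref{weights}, we can fix $B$, depending only on $A$, so that
\[
\|h\|^2\sum_{\lambda_j>(e\theta r)^2}\mu_jG(\lambda_j)^2\le\frac12
\]
and the middle term of \eqref{typebound} is less than $\ell/6$. We then fix $\sigma_0$ with $24B\sigma_0<\ell/6$. Lemma~\ref{type} yields $1\le C\mathcal N(P)^2/P(0)^2+\frac12$, as required.

\emph{Step 3: a lower bound for $|P(0)|$.} Let $\Re\zeta\ge0$ and $X(\zeta)=e^{-t_0\zeta}P(-\zeta)$. Since $(V\Theta V^*)_{00}\le t_0$, \eqref{factor} gives
\[
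|X(\zeta)|\le|P(0)|F(-|\zeta|)\le|P(0)|e^{C_0\sqrt{|\zeta|}} .
\]
The function $(X(\zeta)-1)e^{\delta\zeta-2C_0\sqrt\zeta}$ is bounded on the half-plane. Its modulus is at most $1+|P(0)|$ on the imaginary axis, hence everywhere. Choose $\zeta>0$ with $e^{-\delta\zeta+2C_0\sqrt\zeta}\le\frac12$. Then $1\le|P(0)|e^{C_0\sqrt\zeta}+\frac12(1+|P(0)|)$. Together with Step 2, this proves the lemma.
\end{proof}

To prove (ii), we may enlarge $E$ and assume that $E=\{t_1>t_2>\cdots\}$ is infinite. As $\sum t_k<\infty$, we have $Nt_N\to0$. So $2Nt_N+\sum_{k>N}t_k\le\sigma_0$ for all large $N$. Choose $s_1>\dots>s_{2N}$ in $(t_{N+1},t_N)$, and write $y_t=A^{-p}\phi^c_{t,0}$. By Lemma~\ref{minimal} and Corollary~\ref{gram}, each $y_{s_i}$ is at positive distance from the span of
\[
\{y_{s_j}:j>i\}\cup\{y_{t_k}:k>N\}.
\]
So the closed span of $\{y_{t_k}:k>N\}$ has codimension at least $2N$, and that of $\{y_t:t\in E\}$ has codimension at least $N$. Since $N$ is arbitrary, the latter has an orthogonal complement of infinite dimension. For $w$ in this complement, the output of $v(0)=A^{-p}w$ vanishes on $E$. \qed

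\section{A density threshold for observability}\label{s4}

In this section $E=\{t_k\}$, where $T>t_1>t_2>\dots>0$ and
\begin{equation}\label{regular}
\inf_k\Big(\frac1{t_{k+1}}-\frac1{t_k}\Big)>0,\qquad \lim_{k\to\infty}kt_k=d\in(0,\infty).
\end{equation}
Unique continuation holds for all such sequences, by Theorem~\ref{uc}. We put $\zeta_k=1/t_k$ and $\Pi(\zeta)=\prod(1-\zeta^2/\zeta_k^2)$. By the maximum principle, the upper bound in \eqref{prod} also holds for $\Pi(\zeta)/(\zeta-\zeta_k)$, uniformly in $k$.

\begin{theorem}\label{obs}
Assume \emph{(D)} or \emph{(N)}, and \eqref{regular}. Let $c\in L^\infty(Q)$ be real.
\begin{itemize}
\item[\rm(i)] If $d>\ell^2/2\pi$, there are $C,\eta>0$, depending only on $A,E,T,M$, such that all solutions of \eqref{eq} satisfy
\[
\|v(T)\|\le C\sup_ke^{-\eta/t_k}|f(t_k)| .
\]
\item[\rm(ii)] If $d<\ell^2/2\pi$, there is no $C$ such that $\|v(T)\|\le C\sup_k|f(t_k)|$ for all $v(0)\in\mathcal E$.
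\end{itemize}
\end{theorem}

The constant is suggested by the caloric function $t^{-1/2}\Im e^{-(x-\ell-iy)^2/4t}$, a relative of the kernel used in \cite{EZ}. It vanishes at $x=\ell$. At $x=0$ its zeros are $t=\ell y/(2\pi k)$, and it decays as $t\to0$ exactly when $|y|<\ell$.

\subsection{Proof of Theorem \ref{obs}(i)}

Let $\mathcal M$ be the space of pointwise limits on $(0,\infty)$ of uniformly bounded sequences of exponential sums. We first bound the growth of its elements in the variable $\zeta=1/t$.

\begin{lemma}\label{growth}
Let $f\in\mathcal M$, $\delta\ge0$, and $|f(t)|\le e^{-\delta^2/(4t)-\lambda_1t}$ for $t>0$. If $\delta>\ell$, then $f=0$. If $\delta<\ell$, then $f$ is holomorphic for $|\arg t|<\pi/6$, and for all $b>\ell^2/2$ and $\eps>0$,
\[
|e^{\delta^2\zeta/4}f(1/\zeta)|\le Ce^{b|\Im\zeta|+\eps|\zeta|}\qquad(|\zeta|\ge1,\ |\arg\zeta|\le\vartheta).
\]
Here $C$ does not depend on $f$, and $\vartheta>0$ depends only on $b$ and $\ell$.
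\end{lemma}

\begin{proof}
Let $\hat f(s)=\int_0^\infty e^{-s^2t}f(t)\,dt$ for $\Re s^2\ge0$, and $N(s)=F(-s^2)\hat f(s)$. For an exponential sum, $N$ extends to an entire function of exponential type, and
\begin{equation}\label{inversion}
f(t)=\frac1{\pi i}\int e^{s^2t}\frac{N(s)}{F(-s^2)}\,s\,ds\qquad(|\arg t|<\pi/6),
\end{equation}
along any path in $|\arg s|\le\pi/3$ from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$. For sums bounded by $1$, \eqref{normal} gives $|N(s)|\le Ce^{C|s|}$ uniformly on $\Re s^2\ge0$. The Phragm\'en--Lindel\"of principle extends this to the plane. By Vitali's theorem and dominated convergence, both properties of $N$ persist for $f\in\mathcal M$.

The hypothesis gives $|\hat f(s)|\le\lambda_1^{-1}e^{-\delta\sqrt{\Re s^2}}$. If $\delta>\ell$, then \eqref{prod} shows that $N$ decays exponentially on the real axis. So $N=0$ and $f=0$.

Let $\delta<\ell$ and $y=\sqrt{\ell^2-\delta^2}$. On the two rays $s=r(\pm\ell+iy)$ we get $|N(s)|\le C_\eps e^{(y+\eps)\Im s}$. By Phragm\'en--Lindel\"of, this holds between them. Hence
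\begin{equation}\label{Rbound}
|N(s)/F(-s^2)|\le C_\eps e^{y\Im s-\ell\Re s+\eps|s|}\qquad(\arg(\ell+iy)\le\arg s\le\pi/3),
\end{equation}
and the symmetric bound holds in the lower half-plane.

Write $t=\xi+i\upsilon$ with $8|\upsilon|\le\xi\le1$, and put $s_0=(\ell+iy)/(2\xi)$. In \eqref{inversion}, use the arc of the hyperbola $\Re s^2=\delta^2/(4\xi^2)$ from $\bar s_0$ to $s_0$, the half-line $s_0+re^{i\pi/3}$, $r\ge0$, and its conjugate. For $\delta=0$ the arc consists of two segments. On the arc,
\[
|e^{s^2t}\hat f(s)|\le C\exp\Big(-\frac{\delta^2}{4\xi}+\frac{\ell^2|\upsilon|}{2\xi^2}\Big).
\]
On the upper half-line,
\begin{align*}
\Re(s^2t)+y\Im s-\ell\Re s&=\xi\Re\big((s-s_0)^2-s_0^2\big)-\upsilon\Im s^2\\
&\le-\frac{\xi r^2}2-\frac{\delta^2}{4\xi}+|\upsilon|\Big(\frac{\ell^2}{2\xi^2}+2|s_0|r+r^2\Big)\\
&\le-\frac{\xi r^2}4-\frac{\delta^2}{4\xi}+\frac{\ell^2|\upsilon|}{2\xi^2}\Big(1+\frac{8|\upsilon|}\xi\Big).
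\end{align*}
Using \eqref{Rbound} and integrating, we obtain, for every $\eps>0$,
\[
|f(t)|\le C_\eps\exp\Big(-\frac{\delta^2}{4\xi}+\frac{\ell^2|\upsilon|}{2\xi^2}\Big(1+\frac{8|\upsilon|}\xi\Big)+\frac\eps\xi\Big).
\]
For $t=1/\zeta$ we have $\Re\zeta\le1/\xi\le|\zeta|/\cos\vartheta$, $|\upsilon|/\xi\le\tan\vartheta$ and $|\upsilon|/\xi^2\le|\Im\zeta|/\cos^2\vartheta$. The lemma follows for small $\vartheta$.
\end{proof}

\begin{lemma}\label{sampling}
Let $0<b<\pi d$, $0<\theta\le1/2$ and $\kappa=(\pi d-b)\theta/8$. Let $g$ be holomorphic with $|g(\zeta)|\le He^{b|\Im\zeta|}$ on the disc $|\zeta-\zeta_0|\le\theta\zeta_0$. If $\zeta_0>0$ is large, then for every $\eps>0$,
\[
|g(\zeta_0)|\le C_\eps e^{\eps\zeta_0}\max_{|\zeta_k-\zeta_0|\le\theta\zeta_0}|g(\zeta_k)|+CHe^{-\kappa\zeta_0}.
\]
\end{lemma}

\begin{proof}
We may assume $\Pi(\zeta_0)\ne0$. By separation, there is $r\in[\theta\zeta_0/2,\theta\zeta_0]$ such that the circle $|\zeta-\zeta_0|=r$ stays at a fixed distance from the zeros of $\Pi$. Let $\beta=\pi d-b$, $N=\lfloor\beta r/2\rfloor$, and $w(\zeta)=(1-(\zeta-\zeta_0)^2/r^2)^N$. By residues,
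\[
g(\zeta_0)=\sum_{|\zeta_k-\zeta_0|<r}\frac{\Pi(\zeta_0)w(\zeta_k)g(\zeta_k)}{\Pi'(\zeta_k)(\zeta_0-\zeta_k)}+\frac{\Pi(\zeta_0)}{2\pi i}\oint\frac{w(\zeta)g(\zeta)\,d\zeta}{\Pi(\zeta)(\zeta-\zeta_0)} .
\]
We have $|w(\zeta_k)|\le1$. On the circle, $|w|=(2|\Im\zeta|/r)^N$, so
\[
|w|e^{-\beta|\Im\zeta|}\le\Big(\frac{2N}{e\beta r}\Big)^N\le e^{-N}\le e^{1-2\kappa\zeta_0}.
\]
The estimates for $\Pi$ and $\Pi'(\zeta_k)$ complete the proof.
\end{proof}

Put $O(\tau)=\max\{|f(t_k)|:t_k\ge\tau/2\}$.

\begin{lemma}\label{global}
Let $d>\ell^2/2\pi$. There are $\theta\in(0,1/2]$ and $\kappa_1>0$ such that, for every $\eps>0$, all $\tau\le\tau_\eps$ and all exponential sums $f$,
\begin{equation}\label{G}
\sup_{t\ge\tau}|f(t)|\le C_\eps\Big(e^{\eps/\tau}O(\tau)+e^{-\kappa_1/\tau}\sup_{[\theta\tau,\tau]}|f|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\ell^2/2<b'<b<\pi d$, and let $\vartheta$ correspond to $b'$ in Lemma~\ref{growth}. Choose $\theta$ so small that, for $|\zeta-\zeta_0|\le\theta\zeta_0$, both $\zeta$ and $\zeta'=(1/\zeta-\theta/\zeta_0)^{-1}$ lie in the sector of half-angle $\vartheta$, and $b'|\Im\zeta'|\le b|\Im\zeta|$. Let $\kappa$ be as in Lemma~\ref{sampling}, and $\kappa_1=\kappa\theta/2$.

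We first show that a function $f\in\mathcal M$ which vanishes on $E$ is zero. By \eqref{normal}, the bound $|f(t)|\le Ce^{-\delta^2/(4t)-\lambda_1t}$ holds for $\delta=0$. Suppose it holds for some $\delta<\ell$. By Lemma~\ref{growth}, we can apply Lemma~\ref{sampling} to $e^{\delta^2\zeta/4}f(1/\zeta)$ with $H=Ce^{\kappa\zeta_0/2}$. This gives the same bound with $\delta^2$ replaced by any number in $[0,\delta^2+2\kappa]$. After finitely many steps we reach $\delta>\ell$, so $f=0$.

Now let $f$ be an exponential sum, and $m(t)=\sup_{[t,\infty)}|f|$. Apply \eqref{normal} and Lemma~\ref{growth}, with $\delta=0$, to $f(\cdot+\theta t)$. They show that $f(1/\zeta)$ satisfies the hypothesis of Lemma~\ref{sampling} with $\zeta_0=1/t$ and $H=Ce^{\kappa/(4t)}m(\theta t)$. So there is $t_*>0$, with $e^{-\kappa/(2t_*)}\le1/2$, such that
\[
|f(t)|\le C_\eps e^{\eps/t}O(t)+e^{-\kappa/(2t)}m(\theta t)\qquad(t\le t_*).
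\]
For $t\in[\tau,t_*]$, distinguish the cases $\theta t\ge\tau$ and $\theta t<\tau$. This gives
\[
m(\tau)\le\max\{m(t_*),\,C_\eps X(\tau)+\tfrac12m(\tau)\},\qquad X(\tau)=e^{\eps/\tau}O(\tau)+e^{-\kappa_1/\tau}m(\theta\tau).
\]

We claim that $m(\tau)\le C_\eps X(\tau)$ for small $\tau$. Otherwise there are sums $f_i$ and times $\tau_i\to0$ with $m(\tau_i)=1$ and $X(\tau_i)\to0$. Then $m(t_*)=1$ for large $i$. By \eqref{normal}, a subsequence of $f_i(\cdot+\tau_i)$ converges uniformly on every $[s,\infty)$, $s>0$. The limit is a nonzero element of $\mathcal M$ which vanishes on $E$, a contradiction. Finally, use $m(\theta\tau)\le m(\tau)+\sup_{[\theta\tau,\tau]}|f|$ and absorb $m(\tau)$.
\end{proof}

We now restore the potential. Define $\eta$ by $4\eta=\min(1,\kappa_1\theta/2)$, and use \eqref{G} with $\eps=\eta$. Apply Corollary~\ref{transfer} with
\[
s=\theta\tau/2,\qquad B=C_2+1,\qquad K=\{t_k:t_k\ge\tau/2\}\cup[\theta\tau,\tau].
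\]
The weight $\rho$ is $2C_\eta e^{\eta/\tau}$ on the first set and $2C_\eta e^{-\kappa_1/\tau}$ on the rest. The targets are $f(t_0)$ with $t_0\in(\tau,T]\setminus E$. Any $C_B/s$ points of $[\theta\tau,\tau]$ have a bounded sum, and $t_k\le C/k$. So $\sigma\le C\log(1/\tau)$. By continuity, there is $q$ such that, for all small $\tau$ and all $t_0\in[\tau,T]$,
\[
|f(t_0)|\le C\tau^{-q}\Big(e^{\eta/\tau}O(\tau)+e^{-\kappa_1/\tau}\sup_{[\theta\tau,\tau]}|f|+e^{-B/s}\|v(s)\|\Big).
\]
Let $\mathcal O=\sup_ke^{-\eta/t_k}|f(t_k)|$ and $\Lambda=\sup_{(0,T]}e^{-4\eta/t}|f(t)|$. Both are finite by \eqref{trace}. Using \eqref{intc} for the last term, we get
\[
|f(t_0)|\le C\tau^{-q}\Big(e^{3\eta/\tau}\mathcal O+\big(e^{-\kappa_1/(2\tau)}+e^{-1/s}\big)\Lambda\Big).
\]
Fix a small $\tau_*$ such that the coefficient of $\Lambda$ is at most $1/2$ for $\tau\le\tau_*$, and take $\tau=\min(t_0,\tau_*)$. Then $\Lambda\le C\mathcal O+\Lambda/2$. By \eqref{intc} again, $\|v(T)\|\le e^{MT}\|v(\tau_*)\|\le C\Lambda\le C\mathcal O$. \qed

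\subsection{Proof of Theorem \ref{obs}(ii)}

Choose $0<L<\ell$ with $d<L^2/2\pi$, and set $\nu_j=(\pi j/L)^2$. We first construct a singular output for this model spectrum.

\begin{lemma}\label{model}
There is a nonzero real function $f_*(t)=\sum_{j\ge0}b_je^{-\nu_jt}$, with $|b_j|\le Ce^{Cj}$, which vanishes on $E$ and has bounded derivatives of every order on $(0,\infty)$.
\end{lemma}

\begin{proof}
On the segment $\Sigma=[-i\pi d,i\pi d]$ we have $\Re\sqrt y\le\sqrt{\pi d/2}<L/2$. Let $\mathcal C$ be the curve at distance $2\eps$ from $3\eps+\Sigma$. For small $\eps$,
\begin{equation}\label{images}
\Re(\sqrt y+mL)^2\ge\Re y+m^2L(L-2\Re\sqrt y)\ge\eps+5\eps m^2\qquad(y\in\mathcal C,\ m\in\mathbb Z).
\end{equation}
Let $\mathcal X$ be the Banach space of entire functions with norm
\[
\|g\|_{\mathcal X}=\sup_\zeta|g(\zeta)|e^{3\eps\Re\zeta-\pi d|\Im\zeta|-\eps|\zeta|}.
\]
P\'olya's representation \cite[Ch.~5]{Bo} gives $g(\zeta)=\int_{\mathcal C}e^{-y\zeta}\beta_g(y)\,dy$, where $\beta_g$ is linear in $g$ and $\sup_{\mathcal C}|\beta_g|\le C\|g\|_{\mathcal X}$. For $\zeta>0$ set
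\[
\mathcal Rg(\zeta)=\int_{\mathcal C}\sum_{m\ne0}e^{-(\sqrt y+mL)^2\zeta}\beta_g(y)\,dy .
\]
By \eqref{images}, $|\mathcal Rg(\zeta)|\le C\|g\|_{\mathcal X}e^{-5\eps\zeta}$ for $\zeta\ge\zeta_1$. Define
\[
\mathcal Kg(\zeta)=\sum_k\mathcal Rg(\zeta_k)\,e^{3\eps(\zeta_k-\zeta)}\frac{\Pi(\zeta)}{\Pi'(\zeta_k)(\zeta-\zeta_k)} .
\]
The $k$th term is an operator of rank one on $\mathcal X$, of norm at most $Ce^{-\eps\zeta_k}$. So $\mathcal K$ is compact, and the range of $1+\mathcal K$ has finite codimension. It therefore contains $Z(\zeta)\Pi(\zeta)e^{-3\eps\zeta}$ for some polynomial $Z\ne0$. A preimage $g\ne0$ satisfies $(g+\mathcal Rg)(\zeta_k)=0$ for all $k$.

Put $f_*(t)=t^{-1/2}(g+\mathcal Rg)(1/t)$. Poisson's formula
\[
t^{-1/2}\sum_{m\in\mathbb Z}e^{-(\sqrt y+mL)^2/t}=\frac{\sqrt\pi}L\sum_{j\in\mathbb Z}e^{2\pi ij\sqrt y/L}e^{-\nu_jt}
\]
gives the required expansion, which bounds the derivatives for $t\ge1$. For $t\le1$ they are bounded by \eqref{images}. If $f_*$ were zero, $g$ would be $O(e^{-5\eps\zeta})$ as $\zeta\to+\infty$. Since $g$ is $O(e^{4\eps|\zeta|})$ as $\zeta\to-\infty$, the function $g(\zeta)e^{9\eps\zeta/2}$ would decay exponentially on the real axis, forcing $g=0$. So $f_*\ne0$, and we take its real or imaginary part.
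\end{proof}

By analyticity, there is $t_0>T$ with $f_*(t_0)\ne0$. Suppose that the inequality in (ii) holds. By \eqref{trace}, $|f(t_0)|\le C\sup_E|f|$ for all $v(0)\in\mathcal E$.

\emph{Step 1: removing the potential.} By \eqref{dual}, for each $n$ there is $K\subset E$ with $n$ points such that
\[
f(t_0)=\sum_{t\in K}g^c_tf(t)\quad\text{for }v(0)\in\mathcal E_n,\qquad\sum|g^c_t|\le C .
\]
By Cramer's rule, $|g_t^c|$ is a quotient of two numbers of the form $|\langle\psi_1\wedge\dots\wedge\psi_n,\Phi^c\rangle|$, where $\Phi^c$ is built on $n$ times in $K\cup\{t_0\}$. By Lemma~\ref{pos} and Theorem~\ref{det}, each is within a factor $e^{M\sigma}$ of its value for $c=0$, where $\sigma=t_0+t_1+\dots+t_n\le C\log(2n)$. The values for $c=0$ are nonzero, by Descartes' rule. Hence there are coefficients $g_t$ such that
\begin{equation}\label{poly}
P(z)=e^{-t_0z}-\sum_{t\in K}g_te^{-tz}\ \text{ vanishes at }\lambda_1,\dots,\lambda_n,\qquad\sum|g_t|\le Cn^q,
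\end{equation}
with $C$ and $q$ independent of $n$.

\emph{Step 2: moving the spectrum.} Regard the $g_t$ as functions of the prescribed zeros $z_1<\dots<z_n$ of $P$. We claim that each $|g_t|$ decreases when $z_j$ increases. The derivative $\dot P=\partial P/\partial z_j$ is a combination of the $e^{-tz}$, $t\in K$. It vanishes at $z_i$ for $i\ne j$, and $\dot P(z_j)=-P'(z_j)$ has the sign $(-1)^{j-1}$. So $\dot P$, like $P$, is positive near $-\infty$. By Descartes' rule, the coefficient belonging to the $i$th largest point of $K$ has the sign $(-1)^i$ in $P$ and $(-1)^{i-1}$ in $\dot P$. This proves the claim.

Since $L<\ell$, there is $r>0$ with $\lambda_j\le r+\nu_{j-1}$ for all $j$. Move the zeros in \eqref{poly} linearly to the points $r+\nu_{j-1}$. The bound on the coefficients is preserved, so
\begin{equation}\label{modelineq}
|f(t_0)|\le Cn^q\sup_E|f|\qquad\text{for all }f\in\operatorname{span}\{e^{-\nu_jt}:0\le j<n\}.
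\end{equation}

\emph{Step 3: conclusion.} Fix an integer $N>2q$, let $\tau=n^{-1/2}$, and put
\[
f_n(t)=\sum_{j<n}b_j\big(1-(1-e^{-\nu_j\tau})^N\big)e^{-\nu_jt}.
\]
The full series over $j\ge0$ differs from $f_*$ by an $N$th difference of $f_*$ with step $\tau$, which is at most $\tau^N\sup|f_*^{(N)}|$. The terms with $j\ge n$ contribute at most $N\sum_{j\ge n}|b_j|e^{-\nu_j\tau}\le Ce^{-n}$. So $\sup_{t>0}|f_n-f_*|\le Cn^{-N/2}$. Since $f_*=0$ on $E$, \eqref{modelineq} gives $|f_n(t_0)|\le Cn^{q-N/2}\to0$. Thus $f_*(t_0)=0$, a contradiction. \qed

\section{From discrete observations to impulse controllability}\label{s5}

We return to \eqref{control}. In case (N), the condition at $x=0$ is replaced by $-(au_x)(0,t)=g(t)$.

\subsection{Solutions of \eqref{control} with impulses}

Let $\hat c(x,t)=c(x,T-t)$. For given $w$, let $v=U_{\hat c}(\cdot,0)w$ and let $f$ be its output. For smooth $g$ with compact support, multiplication of \eqref{control} by $v(T-t)$ and integration by parts give, as in \cite[section~4]{CTY},
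\begin{equation}\label{transposition}
\langle u(T),w\rangle=\langle u_0,v(T)\rangle+\int_{(0,T)}f(T-t)\,g(dt).
\end{equation}
For a finite measure $g$, we take \eqref{transposition} as the definition of $u(T)$. By \eqref{trace}, it is an element of the dual of $D(A^p)$. For $g=\sum g_k\delta_{T-t_k}$,
\[
u(T)=U_{\hat c}(T,0)^*u_0+\sum g_k\phi^{\hat c}_{t_k,0},
\]
and this belongs to $L^2$ whenever $\sum|g_k|t_k^{-p}<\infty$.

\subsection{Approximate and null controllability}

\begin{theorem}\label{ctrl}
Assume \emph{(D)} or \emph{(N)}, let $c\in L^\infty(Q)$ be real, and let $E\subset(0,T)$.
\begin{itemize}
\item[\rm(i)] Let $u_0\in L^2$. The states $u(T)$ produced by finitely many impulses at times $T-t$, $t\in E$, are dense in $L^2$ if and only if $\sum_{t\in E}t=\infty$. Otherwise their closure has infinite codimension.
\item[\rm(ii)] Let $E$ satisfy \eqref{regular}. If $d>\ell^2/2\pi$, every $u_0\in L^2$ is driven to $u(T)=0$ by a control $\sum g_k\delta_{T-t_k}$ with $\sum e^{\eta/t_k}|g_k|\le C\|u_0\|$. If $d<\ell^2/2\pi$, some $u_0\in L^2$ is driven to zero by no such control with $\sum|g_k|<\infty$.
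\end{itemize}
\end{theorem}

\begin{proof}
A vector $w$ is orthogonal to all $\phi^{\hat c}_{t,0}$, $t\in E$, exactly when its output vanishes on $E$. So (i) follows from Theorem~\ref{uc}.

Let $d>\ell^2/2\pi$. By Theorem~\ref{obs}(i), the map $(e^{-\eta/t_k}f(t_k))_k\mapsto-\langle u_0,v(T)\rangle$ is a linear form of norm at most $C\|u_0\|$ on a subspace of $c_0$. A Hahn--Banach extension provides the $g_k$.

Let $d<\ell^2/2\pi$, and suppose that every $u_0$ has a summable null control. By \eqref{transposition}, the set $\{v(T):w\in\mathcal E,\ \sup_E|f|\le1\}$ is weakly bounded, hence bounded. This contradicts Theorem~\ref{obs}(ii).
\end{proof}

\begin{remark}
Theorem~\ref{uc}(i) with $E=(0,T)$ and \eqref{transposition} give approximate controllability with $g\in C_c^\infty(0,T)$, which contains the controllability theorem of \cite{CTY}. Theorem~\ref{uc}(i) also applies to the difference of two solutions of a semilinear equation with a Lipschitz nonlinearity, since $c$ is only required to be bounded. The criterion for unique continuation covers every set $E$. For null controllability, we leave open the case $d=\ell^2/2\pi$ and the description of general sets outside the class \eqref{regular}.
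\end{remark}

\end{document}
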